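\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Exp}{Exp}

\title{Interacting geodesic random walks, nonlinear heat flow and Brownian motion on Finsler manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the density of geodesic random walks which avoid crowded places on a closed Finsler manifold converges to the nonlinear heat flow of Ohta and Sturm, and we find the strength of repulsion at which this sets in. One extra walker converges, at least along subsequences, to a diffusion whose symbol is the inverse fundamental tensor in the direction of the heat flux. These Brownian motions determine the Finsler metric.
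\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction.}

Heat conduction is the macroscopic trace of disordered microscopic motion. On a Riemannian manifold this is a theorem: geodesic random walks converge to Brownian motion \cite{Jor}, and the law of Brownian motion solves the heat equation.

On a Finsler manifold these objects come apart. T.~Ma, V.~Matveev and I.~Pavlyukevich \cite{MMP} proved that geodesic random walks still converge, but to a Riemannian Brownian motion with a drift. The central limit theorem keeps two moments of a step and forgets the shape of the unit ball. On the other hand, a Finsler manifold with a measure has its own heat equation, studied by S.~Ohta and K.-T.~Sturm \cite{OS}. It is the gradient flow both of the Dirichlet energy and of the entropy, and it remembers the whole metric. It is nonlinear, so independent walkers cannot produce it. One is left with two questions. Is there a microscopic motion behind this equation? What is the corresponding Brownian motion?

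We answer both with one model. Divide the manifold into small cells, which release walkers at a constant rate. A walker released at $x$ moves along a shortest geodesic to a point $y$, chosen with probability proportional to
\[
\exp\Big(-\frac{d_F(x,y)^2}{2\sigma^2}-\beta\,U(y)\Big),
\]
where $d_F$ is the Finsler distance and $U$ is the current density of walkers. Thus the walkers prefer places that are near and not crowded. The rule uses only the distance and the measure. No gradient, Legendre transform or fundamental tensor appears in it.

Let $\sigma$ and $\beta\sigma^2$ tend to zero. We prove that $U$ converges to the Finsler heat flow whenever $\beta\sigma\to\infty$, at whatever speed. If $\beta\sigma$ has a finite positive limit, another equation appears. For reversible metrics it interpolates between the Finsler heat equation and a linear equation with a symbol of the kind found in \cite{MMP}. Next, add one walker to the system and follow the disturbance that it causes. We prove that for $\beta\sigma\to\infty$ this disturbance becomes the diffusion generated by the linearised Finsler Laplacian.

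Let us discuss earlier work. The closest result is due to S.~Ohta, M.~Rehmeier and K.~Suzuki \cite{ORS}. They raise the question of a canonical Finslerian Brownian motion and answer it for Minkowski normed spaces, by solving a McKean--Vlasov equation built on the explicit heat kernel. This follows the treatment of the $p$-Laplacian in \cite{BRR}. Our limit process has a generator of the same form, on an arbitrary closed Finsler manifold, and here the generator is derived from random walks. The linearised Laplacian itself is a standard analytic tool, see \cite{OS} and \cite[\S 4]{Ohta}. A deterministic discretisation of the Finsler Laplacian, which has the Legendre transform built in, is given in \cite{RB}. We know of no earlier derivation of the Finsler heat flow from a stochastic particle system.

In the language of particle systems, our extra walker is a second-class particle. The idea that such a particle follows the linearised macroscopic equation is well known, and results in dimension one are in \cite{Rez,JLS}. Our step distribution is a kernel of entropic optimal transport. Its small noise limits have been studied under smoothness assumptions in \cite{Ber,DKPS,MP}, and covariance inequalities for it are used in \cite{CP}.

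The main difficulty is that $d_F^2$ is not twice differentiable on the diagonal, and solutions of the heat equation are typically not $C^2$. Moreover, the jump rates of the extra walker depend on the density through $\ex^{-\beta U}$, so convergence of $U$ gives no pointwise control of them. We overcome this by the identity \eqref{e:div}, which writes the variance of a step as a bounded function plus the divergence of a small vector field. The key statements are Lemmas \ref{l:key} and \ref{l:flux}. The remaining tools are classical: Mosco convergence \cite{Att}, forward and backward martingales \cite{LZ}, and the div--curl argument from homogenisation \cite{MT}.

Our results have three limitations. The manifold is closed. The number of walkers in a cell grows like a power of $1/\sigma$. Finally, the linearised Laplacian is not defined at critical points of the density, and we prove uniqueness of the limit process only when these form a null set. Proposition \ref{p:null} gives conditions for this, but we do not prove it in general.

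\section{Setting and results.}

\subsection{Finsler manifolds and their heat flow.}

Let $M$ be a closed connected manifold of dimension $m$, and let $F$ be a smooth, strongly convex, possibly irreversible Finsler metric on it. Let $\di x$ be any probability measure with smooth positive density, and $\dv$ its divergence. We fix an auxiliary Riemannian metric with volume $\di x$. It gives the norms $|\cdot|$, the distance $|x-y|$, the exponential map $\Exp$ and the measures $\di Y$ on tangent spaces, and it identifies vectors with covectors. The norm of $L^q(M)$ is $\|\cdot\|_q$.

Put $L=F^2/2$, and let $H(x,\xi)=\sup_Y(\la\xi,Y\ra-L(x,Y))$ be its Legendre transform. Away from the zero sections, the fundamental tensor $g=L_{YY}$ and the tensor $g^*=H_{\xi\xi}$ satisfy
\[
g^*(x,L_Y(x,Y))=g(x,Y)^{-1},\qquad H_\xi(x,\xi)=g^*(x,\xi)\xi .
\]
Fix $T>0$ and a smooth source $f\ge0$ on $M$. The case $f=0$ is allowed. The \emph{heat equation} on $[0,T]$ is
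\begin{equation}\label{e:heat}
\partial_tu=-\dv H_\xi(x,-\di u)+f,\qquad u(0)=u_0 .
\end{equation}
It is the $L^2$ gradient flow of $\cE(u)-\int fu\,\di x$, where $\cE(u)=\int H(x,-\di u)\,\di x$. The signs reflect that heat runs downhill along forward geodesics. In the convention of \cite{OS} this is the heat equation of the reverse metric $F(x,-Y)$. The \emph{critical set} of $u$ is
\[
\Sigma=\{(t,x)\in(0,T]\times M\colon \di u(t,x)=0\}.
\]

\begin{dfn}
Let $a(t,x)\colon T_x^*M\to T_xM$ be a bounded, measurable, uniformly positive definite field of linear maps such that
\[
a=g^*(x,-\di u)\quad\text{outside }\Sigma .
\]
The continuous Markov process whose transition density is the fundamental solution of
\begin{equation}\label{e:lin}
\partial_tw=\dv(a\,\di w)
\end{equation}
is called a \emph{Brownian motion along $u$}.
\end{dfn}

Such processes exist, see \S\ref{s:facts}. As in \cite[\S4]{Ohta}, the coefficient is left free on $\Sigma$, and we do not require it to be symmetric there. If $\Sigma$ is null, the process is determined in law by $u$ and its initial distribution. If in addition $F$ is Riemannian, it is the usual Brownian motion of the weighted Laplacian.

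For $f=0$ the function $u$ itself solves \eqref{e:lin}. Hence a Brownian motion along $u$ with initial law $u_0\,\di x$ has the law $u_t\,\di x$ at time $t$. It is thus a McKean--Vlasov process.

\subsection{Geodesic random walks with repulsion.}

Given $\sigma,\beta>0$, put
\[
\kappa=\beta\sigma,\qquad \tau=\beta\sigma^2=\kappa\sigma .
\]
Divide $M$ into $K$ Borel cells of equal measure and mark a point in each. We write $[x]$ for the marked point of the cell containing $x$. Walkers sit at marked points. Given a large number $n$, their \emph{density} $U(x)$ is the number of walkers at $[x]$ divided by $n$. It evolves as a Markov chain with two rules.
\begin{enumerate}
\item Each occupied marked point $x$ releases a walker at rate $n/\tau$. The walker jumps along a shortest geodesic to a marked point $y$, chosen with probability proportional to $\exp(-d_F(x,y)^2/2\sigma^2-\beta U(y))$. Here $U$ is the density before the jump.
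\item New walkers appear at each marked point $x$ at rate $nf(x)$.
\end{enumerate}

Now add an \emph{extra walker} $X^\sigma$, which is not counted in $U$. Whenever an ordinary walker coming from $x$ lands on it, the extra walker is displaced with probability $1-\ex^{-\beta/n}$. It then goes back to $x$ and makes a fresh step from there by rule 1, with itself included in the density. If it is alone in its cell, it is released at rate $n/\tau$ and steps in the same way.

This is the basic coupling of two systems that differ by one walker. Indeed, the extra walker multiplies the weight of its cell by $\ex^{-\beta/n}$, and the displacement is rejection sampling. So all the walkers together again obey rules 1 and 2.

We let $\sigma\to0$ along a sequence and assume the following hypotheses.

\medskip\noindent
\textbf{H}$_s$: $\tau\to0$ and $\kappa\to\kappa_0\in(0,\infty]$.

\medskip\noindent
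\textbf{H}$_n$: The cells have diameter at most $\sigma^7$, and $n\ge\sigma^{-16}\log K$.

\medskip\noindent
\textbf{H}$_0$: The function $u_0$ is smooth and positive, and $U_0(x)=\lfloor nu_0([x])\rfloor/n$. The extra walker starts at $[x]$, where $x$ has a fixed absolutely continuous law $\nu$.

\medskip
We have not tried to optimise the exponents in \textbf{H}$_n$.

\subsection{The main result.}

\begin{thm}\label{t:main}
Assume $\mathbf H_s$, $\mathbf H_n$ and $\mathbf H_0$ with $\kappa_0=\infty$, and let $u$ solve \eqref{e:heat}.
\begin{enumerate}
\item[(i)] $\sup_{t\le T}\|U_t-u_t\|_2\to0$ in probability.
\item[(ii)] The family $\{X^\sigma\}$ is tight in $D([0,T],M)$, and every limit point is a Brownian motion along $u$ with initial law $\nu$. The ellipticity bounds of its coefficient do not depend on $u_0$.
\end{enumerate}
In particular, if $\Sigma$ is null, then $X^\sigma$ converges weakly to the diffusion with generator $\dv(g^*(x,-\di u_t)\,\di\,\cdot\,)$.
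\end{thm}

Outside $\Sigma$ the coefficient is smooth, and the limit has quadratic variation $2g^*(x,-\di u_t)\,\di t$. Any nonzero covector occurs as $-\di u_0(x)$, so the limit processes determine $F$.

The next statement shows that an arbitrarily weak generic source makes the whole sequence converge, on every closed Finsler manifold and for all times.

\begin{prp}\label{p:null}
The set $\Sigma$ is null in each of the following cases.
\begin{enumerate}
\item[(a)] $\di f\neq0$ almost everywhere. Here $T$ and the smooth datum $u_0$ are arbitrary.
\item[(b)] $f=0$, the datum $u_0$ lies in a certain $C^2$-open and $C^1$-dense set of smooth functions, and $T$ is small depending on $u_0$.
\end{enumerate}
\end{prp}

Brownian motion can also be started from a point, or from any other law.

\begin{thm}\label{t:point}
Let $f=0$ and let $\mu$ be a probability measure on $M$. The heat equation has exactly one nonnegative solution $u$ on $(0,T]$ with $u_t\,\di x\to\mu$ weakly as $t\to0$. Every Brownian motion along $u$ with initial law $\mu$ has marginals $u_t\,\di x$. If $\Sigma$ is null, this process is a weak limit of extra walkers, for a suitable sequence of systems whose initial densities tend to $\mu$.
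\end{thm}

\subsubsection{The transition from Riemannian to Finslerian diffusion.}

Put $b(x)=\int_{T_xM}\ex^{-L(x,Y)}\di Y$ and
\[
H^\kappa(x,\xi)=\frac1{\kappa^2}\log\Big(\frac1{b(x)}\int_{T_xM}\ex^{\kappa\la\xi,Y\ra-L(x,Y)}\,\di Y\Big),\qquad H^\infty=H .
\]

\begin{thm}\label{t:crit}
There is a constant $C_0=C_0(M,F,\di x)$ with the following property. Assume $\mathbf H_s$, $\mathbf H_n$ and $\mathbf H_0$ with $\kappa_0<\infty$, and let $\min u_0>C_0T/\kappa_0$. Then Theorem \ref{t:main}(i) holds with $H$ replaced by $H^{\kappa_0}$ in \eqref{e:heat}.
\end{thm}

The condition on $\min u_0$ keeps the cells occupied. It can always be met by adding a constant to $u_0$, which adds the same constant to the solution.

Thus a finite limit $\kappa_0$ does not suffice in Theorem \ref{t:main}, unless $F$ is Riemannian. Indeed, if the two flows agree for all such data, then their energies agree on smooth functions. Since $H^{\kappa_0}$ is smooth across the zero section, letting the amplitude tend to zero shows that $\cE$ is a quadratic form.

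The two-sided bounds on $g$ give $H^\kappa=H+O(\kappa^{-2})$, uniformly in $\xi$. If $F$ is reversible and $\kappa\to0$, then $H^\kappa$ tends to half the covariance of the measure $b^{-1}\ex^{-L}\di Y$. Up to a constant factor this is the dual of the Binet--Legendre metric, the symbol obtained in \cite{MMP} for uniform steps in the unit ball.

\subsection{Example: Brownian motion of a Katok metric.}

On the round sphere, let $W$ be a rotation field with $|W|<1$. The Katok metric has $H=\frac12(|\xi|+\la\xi,W\ra)^2$. For independent walks with uniform steps, the limit generator has the round symbol for every $W$, and $W$ appears only in the drift \cite{MMP}. For our extra walker the symbol outside $\Sigma$ is
\[
a=(e+W)\otimes(e+W)+(1+\la e,W\ra)(\mathrm{Id}-e\otimes e),\qquad e=-\di u/|\di u| .
\]
So $W$ is visible in the quadratic variation of the paths.

\section{Preliminaries.}

From now on $\sigma$ is small, and $C$ denotes constants independent of $\sigma$.

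\subsection{Parabolic equations.}\label{s:facts}

We use three known facts.

\medskip\noindent
(P1) Let $a$ be bounded, measurable and uniformly positive definite. For each datum in $L^2$ at time $s$, equation \eqref{e:lin} has a unique weak solution in $L^2(s,T;H^1)$. It is continuous in $L^2$ and is given by a kernel $k(s,x;t,y)\ge0$ with integral one in each of $x$ and $y$. The kernel satisfies
\[
k\le C(t-s)^{-m/2}\exp\big(-|x-y|^2/C(t-s)\big)
\]
and is H\"older continuous in all variables on $\{t-s\ge\varepsilon\}$. The constants depend on $a$ only through its ellipticity bounds \cite{Aro,LSU}. By Kolmogorov's criterion, $k$ is the transition density of a continuous process.

\medskip\noindent
(P2) The difference of two solutions of \eqref{e:heat} solves an equation of the form \eqref{e:lin}, with ellipticity bounds depending only on $F$. For smooth $u_0$ we have $u\in L^2(0,T;H^2)$, the derivative $\partial_tu$ is bounded and lies in $L^2(0,T;H^1)$, and $\di u$ is continuous on $[0,T]\times M$. Moreover, $u$ is smooth where $t>0$ and $\di u\ne0$. This is the linear theory applied to difference quotients; see \cite[\S4]{OS} for $f=0$, and \cite[Chapter V]{LSU}.

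\medskip\noindent
(P3) Proper, convex, lower semicontinuous functionals $\Phi_\sigma$ on a Hilbert space \emph{Mosco converge} to such a functional $\Phi$ if $\liminf\Phi_\sigma(v_\sigma)\ge\Phi(v)$ whenever $v_\sigma\to v$ weakly, and every $v$ is the strong limit of a sequence with $\Phi_\sigma(v_\sigma)\to\Phi(v)$. In that case the gradient flows issued from a common point of the domains converge uniformly on $[0,T]$; see \cite[Theorem 3.66]{Att} and \cite[Th\'eor\`eme 3.16]{Bre}.

\subsection{The squared distance.}

Put $c(x,y)=d_F(x,y)^2/2$ and $p(x,y)=-\di_xc(x,y)$. Near the diagonal, $p$ is the initial momentum of the geodesic which reaches $y$ at time one. Since $c$ is Lipschitz, $p$ is bounded and defined almost everywhere.

\begin{lem}\label{l:cost}
Near the diagonal $c$ is $C^{1,1}$, and it is smooth there for $x\neq y$. In a chart, with $Y=y-x$, we have $c=L(x,Y)+O(|Y|^3)$. Both $c_y$ and $p$ equal $L_Y(x,Y)+O(|Y|^2)$, and both $c_{yy}$ and $p_y$ equal $g(x,Y)+O(|Y|)$. In particular, $y\mapsto p(x,y)$ is bi-Lipschitz near $x$, and its inverse has derivative $g^*(x,p)+O(|p|)$.
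\end{lem}

\begin{proof}
Let $\gamma_\theta$ be the geodesic from $x$ with initial vector $\theta$, $F(\theta)=1$. The map $(x,s,\theta)\mapsto(\gamma_\theta(s)-x)/s$ is smooth for small $s\ge0$ and equals $\theta$ at $s=0$. Hence, for $Y=\gamma_\theta(s)-x$, the passage from $(s,\theta)$ to $(|Y|,Y/|Y|)$ is a smooth change of variables up to $s=0$. Since $c=s^2/2$, we get
\[
c(x,x+Y)=L(x,Y)+|Y|^3\phi(x,|Y|,Y/|Y|)
\]
with $\phi$ smooth. A derivative in $Y$ costs one power of $|Y|$, and a derivative in $x$ at fixed $Y$ costs none. This gives the expansions. The last claim follows since $g$ is uniformly positive definite and $g^*$ is homogeneous of degree zero.
\end{proof}

\subsection{The distribution of one step.}

For a bounded function $v$ define
\[
Z_v(x)=\int\ex^{-c(x,y)/\sigma^2-\beta v(y)}\di y,\quad
P_v(x,y)=\frac{\ex^{-c(x,y)/\sigma^2-\beta v(y)}}{Z_v(x)},\quad
I_v(y)=\int P_v(x,y)\,\di x .
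\]
So $P_v(x,\cdot)$ is the law of a step from $x$, and $I_v(y)$ is the inflow at $y$. Directly from the definitions,
\begin{equation}\label{e:mono}
I_{v+D}(y)\le I_v(y)\exp\big(\beta(\sup D-D(y))\big),
\end{equation}
and the reverse inequality holds with $\inf D$ in place of $\sup D$.

On $L^2(M)$ consider the functional
\[
\cE_\sigma(v)=\frac1{\kappa^2}\int\Big(\beta v(x)+\log\frac{Z_v(x)}{Z_0(x)}\Big)\di x\ \in(-\infty,\infty].
\]
It is convex by H\"older's inequality, and lower semicontinuous by Jensen's inequality and Fatou's lemma. Let $\mathrm{Ent}$ denote relative entropy. For bounded $w$ and $\cE_\sigma(v)<\infty$, expanding $\log(P_w/P_v)$ and using $\beta/\kappa^2=1/\tau$ gives
\begin{equation}\label{e:ent}
\frac1{\kappa^2}\int\mathrm{Ent}\big(P_w(x,\cdot)\,|\,P_v(x,\cdot)\big)\di x
=\cE_\sigma(v)-\cE_\sigma(w)+\int\frac{I_w-1}\tau\,(v-w)\,\di x .
\end{equation}
The left side is nonnegative, so $(1-I_w)/\tau$ is a subgradient of $\cE_\sigma$ at $w$.

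\begin{lem}\label{l:lap}
We have $Z_0=\sigma^mb\,(1+O(\sigma))$ and $|I_0-1|\le C_0\sigma$. Let $v$ be smooth and $\delta>0$, and let $\tau$ be small in terms of $\|v\|_{C^2}$ and $\delta$. Then, with $C$ independent of $v$ and $\delta$,
\begin{enumerate}
\item[(a)] $1/C\le I_v\le C$;
\item[(b)] $P_v\big(x,\{y\colon|p(x,y)+\tau\,\di v(x)|\ge\delta\tau\}\big)\le C\ex^{-\delta^2\kappa^2/C}$;
\item[(c)] $|\cE_\sigma(v)-\cE(v)|\le C\kappa^{-2}+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims follow from Lemma \ref{l:cost} by substituting $y-x=\sigma Y$ in the integrals.

Any minimiser of $y\mapsto c(x,y)+\tau v(y)$ lies within $O(\tau)$ of $x$. On a coordinate ball of fixed radius about $x$, this function has Hessian between $1/C$ and $C$. Outside the ball it is bounded below by a positive constant. So the minimiser $\Phi(x)$ is unique, and the excess over the minimum is comparable to $|y-\Phi(x)|^2$ on all of $M$. Therefore
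\begin{equation}\label{e:gauss}
C^{-1}\sigma^{-m}\ex^{-C|y-\Phi(x)|^2/\sigma^2}\le P_v(x,y)\le C\sigma^{-m}\ex^{-|y-\Phi(x)|^2/C\sigma^2}.
\end{equation}
The point $y=\Phi(x)$ solves $c_y(x,y)+\tau v_y(y)=0$. The left side is Lipschitz, its derivative in $y$ is uniformly positive definite, and its derivative in $x$ is uniformly negative definite. Hence $|\Phi(x)-\Phi(x')|$ is comparable to $|x-x'|$ for nearby points. For distant points the same holds because $\Phi$ is close to the identity. By invariance of domain $\Phi$ is onto. Integrating \eqref{e:gauss} in $x$ now gives (a).

By Lemma \ref{l:cost}, $p(x,\Phi(x))=-\tau\,\di v(x)+O(\tau^2)$. So the event in (b) forces $|y-\Phi(x)|\ge\delta\tau/C$, and (b) follows from \eqref{e:gauss}. Also $\Phi(x)-x=\tau H_\xi(x,-\di v)+O(\tau^2)$, so the minimum equals $\tau v(x)-\tau^2H(x,-\di v)+O(\tau^3)$. Since $Z_v(x)$ is comparable to $\sigma^m\ex^{-\min/\sigma^2}$, we get (c).
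\end{proof}

\section{Proof of the main theorem.}

In \S\ref{s:mf} and \S\ref{s:en} we allow $\kappa_0\in(0,\infty]$ and assume $\min u_0>C_0T/\kappa_0$.

\subsection{Generators of the averaged system.}\label{s:mf}

Averaging rules 1 and 2 leads to the following ordinary differential equation in $C(M)$:
\begin{equation}\label{e:mf}
\partial_tu^\sigma=\frac{I_{u^\sigma}-1}\tau+f,\qquad u^\sigma(0)=u_0 .
\end{equation}
We abbreviate $P=P_{u^\sigma_t}$ and $I=I_{u^\sigma_t}$. The derivative of $v\mapsto I_v/\tau$ at $u^\sigma_t$ is
\[
\cL_tw(y)=\frac1{\sigma^2}\iint P(x,y)P(x,y')\big(w(y')-w(y)\big)\,\di x\,\di y' .
\]
This is a Markov generator, symmetric in $L^2(\di x)$. Let $\bar X^\sigma$ be the jump process with generators $\cL_t$ and initial law $\nu$.

\begin{lem}\label{l:mf}
The solution of \eqref{e:mf} exists on $[0,T]$, and
\[
1/C\le u^\sigma\le C,\qquad 1/C\le I\le C,\qquad \int_0^T\|\partial_tu^\sigma\|_2^2\,\di t\le C .
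\]
\end{lem}

\begin{proof}
By \eqref{e:mono}, $I\le I_0$ at a maximum point of $u^\sigma_t$, and $I\ge I_0$ at a minimum point. Hence
\[
\min u_0-C_0t/\kappa\le u^\sigma_t\le\max u_0+(C_0/\kappa+\max f)t .
\]
This gives global existence and the first bound. The function $1+\tau\partial_tu^\sigma=I+\tau f$ solves $\partial_tw=\cL_tw$, so it stays between its initial minimum and maximum. The second bound now follows from Lemma \ref{l:lap}(a). Finally, $\cE_\sigma(u^\sigma)-\int fu^\sigma$ decreases at the rate $\|\partial_tu^\sigma\|_2^2$. It is bounded at time zero by Lemma \ref{l:lap}(c). It is bounded below because \eqref{e:ent} with $w=0$ gives $\cE_\sigma(v)\ge-C_0\|v\|_1/\kappa$.
\end{proof}

\begin{lem}\label{l:noise}
With probability tending to one, $\beta\|U_t-u_t^\sigma\|_\infty\le C\sigma^3$ for all $t\le T$. The processes $X^\sigma$ and $\bar X^\sigma$ can be coupled so that $X^\sigma=[\bar X^\sigma]$ on $[0,T]$ with probability tending to one.
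\end{lem}

\begin{proof}
Define $\tilde P_U$ and $\tilde I_U$ as before, with $c([x],[y])$ in place of $c(x,y)$. By $\mathbf H_n$, $\tilde P_U=P_U\,\ex^{O(\sigma^5)}$. The step probabilities of rule 1 are $\tilde P_U/K$.

Stop the system at the first time $T_*$ when $\beta\|U-u^\sigma\|_\infty>1$. Since $\beta\to\infty$, before $T_*$ no cell is empty, and $\tilde I_U\le C$. Up to $T_*$ we therefore have
\[
U_t(y)=U_0(y)+\int_0^t\Big(\frac{\tilde I_{U_s}(y)-1}\tau+f([y])\Big)\di s+\cM_t(y).
\]
Here $\cM(y)$ is a martingale with jumps of size $1/n$ and bracket at most $C/(n\tau)$. By Bernstein's inequality for martingales and $\tau\ge\sigma/C$,
\[
\mathbf P\Big(\sup_{t\le T\wedge T_*}\|\cM_t\|_\infty>\sigma^7\Big)\le2K\ex^{-n\tau\sigma^{14}/C}\to0 .
\]
Outside this event put $D=U-\cM-u^\sigma$, which is Lipschitz in time. Since $\beta\le\sigma^{-2}$, inequality \eqref{e:mono} gives
\[
\partial_tD(y)\le\frac{I(y)}\tau\Big(\ex^{C\sigma^5+\beta(\sup D-D(y))}-1\Big)+C\sigma^7 .
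\]
Looking at points where $D$ approaches its supremum, we see that $\sup D$ grows at a rate at most $C\sigma^5/\tau$. The same holds for $-\inf D$. As $\|D_0\|_\infty\le C\sigma^7$ and $\beta/\tau=\sigma^{-2}$, we obtain $\beta\|U-u^\sigma\|_\infty\le C\sigma^3$ up to and including $T\wedge T_*$. In particular, the system is not stopped before $T$.

As long as this bound holds, the extra walker jumps from $[y]$ into another cell $B$ at the rate
\[
\frac n\tau\big(1-\ex^{-\beta/n}\big)\int_B\int\tilde P_U(x,y)\tilde P_{U'}(x,y')\,\di x\,\di y' ,
\]
where $\|U'-U\|_\infty=1/n$. Up to a factor $1+O(\sigma^3)$, this is the rate at which $\bar X^\sigma$ jumps from $y$ into $B$. The total rates are $O(\sigma^{-2})$. Under the maximal coupling of jumps, the two processes therefore separate at a rate $O(\sigma)$.
\end{proof}

It remains to study $u^\sigma$ and $\bar X^\sigma$.

\subsection{Convergence of the densities.}\label{s:en}

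\begin{lem}\label{l:mosco}
The functionals $\cE_\sigma$ Mosco converge in $L^2(M)$ to the functional equal to $\int H^{\kappa_0}(x,-\di v)\,\di x$ on $H^1(M)$ and to $+\infty$ elsewhere.
\end{lem}

\begin{proof}
For smooth $v$ the values $\cE_\sigma(v)$ converge to the stated limit. This is Lemma \ref{l:lap}(c) if $\kappa_0=\infty$, and it follows by substituting $y-x=\sigma Y$ otherwise. The limit functional is continuous on $H^1$, so a diagonal argument gives the required sequence for every $v\in H^1$.

For the lower bound, take a smooth vector field $V$ and a smooth compactly supported function $\vartheta\ge0$ on $TM$ with integral one on each fibre. Let $\bar Y(x)$ be the mean of $\vartheta(x,\cdot)$. Let $q(x,\cdot)$ be the density of $\Exp_x(\tau V(x)+\sigma Y)$ when $Y$ has density $\vartheta(x,\cdot)$. Thus $q=\sigma^{-m}\vartheta\,(1+o(1))$. By Jensen's inequality,
\begin{equation}\label{e:jensen}
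\beta v(x)+\log Z_v(x)\ge\int\big(\beta v(x)-\beta v(y)-c(x,y)/\sigma^2-\log q(x,y)\big)q(x,y)\,\di y .
\end{equation}
If $\|W\|_{C^2}=O(\tau)$, the map $x\mapsto\Exp_xW(x)$ pushes a smooth density $\phi$ to $\phi-\dv(\phi W)+O(\tau^2)$. Using a partition of unity, apply this for each fixed $Y$ in a local orthonormal frame, and integrate over $Y$. The result is
\[
\int q(x,\cdot)\,\di x=1-\tau\dv(V+\bar Y/\kappa)+O(\tau^2).
\]
Let $v_\sigma\to v$ weakly. Integrating \eqref{e:jensen} in $x$ and using Lemmas \ref{l:cost} and \ref{l:lap}, we get
\[
\liminf\cE_\sigma(v_\sigma)\ge\int v\dv\Big(V+\frac{\bar Y}{\kappa_0}\Big)\di x-\iint\Big(L\Big(x,V+\frac Y{\kappa_0}\Big)+\frac{\log(b\vartheta)}{\kappa_0^2}\Big)\vartheta\,\di Y\di x .
\]
If the left side is finite, varying $V$ shows that $v\in H^1$. For $\kappa_0=\infty$, the supremum over $V$ is then $\cE(v)$. For $\kappa_0<\infty$, take $V=0$ and a smooth $1$-form $\zeta$, and let $\vartheta$ run through normalised cut-offs of $\ex^{\kappa_0\la\zeta,Y\ra-L}$. The right side tends to
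\[
\int\big(H^{\kappa_0}(x,\zeta)+\la-\di v-\zeta,H^{\kappa_0}_\xi(x,\zeta)\ra\big)\di x .
\]
It remains to let $\zeta\to-\di v$ in $L^2$.
\end{proof}

By \eqref{e:ent}, $u^\sigma$ is the gradient flow of $\cE_\sigma(v)-\int fv$. Hence (P3) and Lemmas \ref{l:noise} and \ref{l:mosco} prove Theorem \ref{t:main}(i) and Theorem \ref{t:crit}.

From now on $\kappa_0=\infty$. We write $\xi=-\di u(t,x)$, and $\iint$ denotes integration over time and $M$. The next lemma says that most steps have momentum close to $\tau\xi$.

\begin{lem}\label{l:conc}
For each $\delta>0$, \ $\iint P\big(x,\{y\colon|p(x,y)-\tau\xi|\ge\delta\tau\}\big)\to0$.
\end{lem}

\begin{proof}
Let $v$ be smooth on $[0,T]\times M$. Integrate \eqref{e:ent} in time with $w=u^\sigma_t$. Lemmas \ref{l:lap}(c), \ref{l:mf} and \ref{l:mosco}, with Fatou's lemma, give
\[
\limsup\frac1{\kappa^2}\iint\mathrm{Ent}(P\,|\,P_{v_t})\le R(v):=\int_0^T\big(\cE(v_t)-\cE(u_t)\big)\di t+C\Big(\iint(v-u)^2\Big)^{1/2}.
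\]
For probability measures $P,P'$ and any event $A$ one has $P(A)\log(1/P'(A))\le\mathrm{Ent}(P|P')+\log2$. Since $\kappa\to\infty$, Lemma \ref{l:lap}(b) yields
\[
\limsup\iint P\big(x,\{|p+\tau\,\di v|\ge\delta\tau/2\}\big)\le C\delta^{-2}R(v).
\]
Now let $v\to u$ in $L^2(0,T;H^1)$. Then $R(v)\to0$, and the measure of the set $\{|\di v-\di u|\ge\delta/2\}$ tends to zero.
\end{proof}

\subsection{The variance of a step.}

Put $\rho=\tau^{1/3}$. Since $u^\sigma$ is bounded and $\tau\ge\sigma$,
\begin{equation}\label{e:tail}
P(x,y)\le C\sigma^{-m}\exp\Big(-\frac{\rho^2/C-C\tau}{\sigma^2}\Big)\le\ex^{-1/\sigma}\qquad\text{if }|x-y|\ge\rho .
\end{equation}
We call such steps \emph{long} and the others \emph{short}. In expectations of bounded functions, long steps contribute less than any power of $\sigma$.

Let $\E_x$ be the expectation over two independent points $y,y'$ with law $P(x,\cdot)$. A prime on a function means evaluation at $y'$. Put $Pz(x)=\E_xz(y)$ and
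\[
\Gamma(z,w)(x)=\frac{\Cov_x(z,w)}{\sigma^2}=\frac{\E_x(z-z')(w-w')}{2\sigma^2},\qquad G(x)=1+\frac{\E_x|y-y'|^2}{\sigma^2}.
\]
The Dirichlet form of $\cL_t$ is $Q(z,w)=-\int z\,\cL_tw=\int\Gamma(z,w)\,\di x$. We write $\Gamma(z)=\Gamma(z,z)$ and $Q(z)=Q(z,z)$. We also use $\Gamma$ for functions of $y$ with values in $T_xM$, contracting if both arguments are vectors. For a Lipschitz function $\psi$ we have $\Gamma(\psi)\le CG$. By Lemma \ref{l:cost} and \eqref{e:tail}, also $\Gamma(p)\le CG$.

The kernel is Lipschitz in $x$, and $\di_xP=\sigma^{-2}(p-\E_xp)P$. No derivative of $u^\sigma$ occurs here. It follows that
\begin{equation}\label{e:score}
\di(Pz)=\Gamma(z,p),\qquad|\di(Pz)|^2\le CG\,\Gamma(z).
\end{equation}
Likewise, if $\chi(x,y)\in T_xM$ is bounded and uniformly Lipschitz in $x$, then
\begin{equation}\label{e:div}
\frac1{2\sigma^2}\E_x\la p-p',\chi-\chi'\ra=\dv(\E_x\chi)-\E_x\dv_x\chi .
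\end{equation}
Fix a smooth field $\omega(x,y)\in T_xM$ which equals $\Exp_x^{-1}y$ near the diagonal. Let $S_\varepsilon$ be the heat semigroup of the auxiliary metric.

\begin{lem}\label{l:key}
The following bounds hold uniformly in $t\le T$.
\begin{enumerate}
\item[(a)] $G\le C+\dv B$ for a Lipschitz vector field $B$ with $|B|\le C\rho$. In particular, $\int G\le C$.
\item[(b)] $\int(Pz)^2G\le C\|z\|_2^2+C\rho^2Q(z)$ for $z\in L^2$.
\item[(c)] $\|z-Pz\|_1+\|z-S_\varepsilon z\|_1\le C(\sigma+\sqrt\varepsilon)Q(z)^{1/2}+C_\varepsilon\rho\|z\|_\infty$ for bounded $z$ and $0<\varepsilon<1$.
\end{enumerate}
\end{lem}

\begin{proof}
For short steps, Lemma \ref{l:cost} gives $\la p-p',\omega-\omega'\ra\ge|y-y'|^2/C$. Also $|\E_x\omega|\le C\rho$. So (a) is \eqref{e:div} with $\chi=\omega$.

Multiply (a) by $(Pz)^2$ and integrate by parts. By \eqref{e:score},
\[
\int(Pz)^2G\le C\|Pz\|_2^2+C\rho\Big(\int(Pz)^2G\Big)^{1/2}Q(z)^{1/2}.
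\]
Since $\|Pz\|_2^2\le\int z^2I\le C\|z\|_2^2$, this proves (b).

By (a) and \eqref{e:score}, $\|\di(Pz)\|_1\le CQ(z)^{1/2}$. Hence $h=S_\varepsilon Pz$ satisfies $\|Pz-h\|_1\le C\sqrt\varepsilon\,Q(z)^{1/2}$. It has Lipschitz constant at most $C_\varepsilon\|z\|_\infty$. Using $I\ge1/C$ and inserting $Pz(x)$ and $h(x)$, we get
\[
\frac{\|z-h\|_1}C\le\int\E_x|z(y)-h(y)|\,\di x\le\sigma Q(z)^{1/2}+\|Pz-h\|_1+C_\varepsilon\rho\|z\|_\infty .
\]
This bounds $\|z-Pz\|_1$. Finally, $\|z-S_\varepsilon z\|_1\le\|z-h\|_1+\|Pz-z\|_1$.
\end{proof}

\subsection{Tightness of the family $\{X^\sigma\}$.}

\begin{prp}\label{p:tight}
The family $\{\bar X^\sigma\}$ is tight in $D([0,T],M)$, and its limit points are continuous.
\end{prp}

\begin{proof}
The law $\nu$ is a limit in total variation of laws with bounded density. So we may assume $\nu=\di x$, which is invariant. Embedding $M$ in a Euclidean space, we see that it suffices to treat $\psi(\bar X^\sigma)$ for a smooth function $\psi$.

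By symmetry, the time reversal of $\bar X^\sigma$ has generators $\cL_{T-t}$. Let $\cM$ and $\hat\cM$ be the Dynkin martingales of $\psi$ for the process and for its reversal. The drifts cancel, and at continuity times
\begin{equation}\label{e:LZ}
2\big(\psi(\bar X^\sigma_t)-\psi(\bar X^\sigma_0)\big)=\cM_t-(\hat\cM_T-\hat\cM_{T-t}).
\end{equation}
The brackets of both martingales are time integrals of $\gamma_t(\bar X^\sigma_t)$, where
\[
\gamma_t(y)=\frac1{\sigma^2}\int_{M\times M}P(x,y)P(x,y')\big(\psi(y)-\psi(y')\big)^2\di x\,\di y' .
\]
For $z\in L^2$ we have $\int\gamma_tz^2=\sigma^{-2}\int\E_x[z(y)^2(\psi-\psi')^2]\,\di x$. By \eqref{e:tail} and $I\le C$, pairs containing a long step contribute at most $\|z\|_2^2$. For the other pairs use $|\psi-\psi'|\le C\rho$ and $z(y)^2\le2(Pz)^2+2(z(y)-Pz)^2$. Lemma \ref{l:key}(b) then gives
\[
\int\gamma_tz^2\le C_1\|z\|_2^2+C_1\rho^2Q(z).
\]
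Put $\lambda=1/(C_1\rho^2)$, and solve $\partial_tz=\cL_tz+\lambda\gamma_tz$ with $z(s)=1$. The last inequality yields $\|z(t)\|_2\le\ex^{C_1\lambda(t-s)}$. By the Feynman--Kac formula and Markov's inequality,
\[
\mathbf P\Big(\int_s^t\gamma_r(\bar X_r^\sigma)\,\di r>2C_1(t-s)\Big)\le\ex^{-C_1\lambda(t-s)}\to0 .
\]
Applying this on the intervals of a fine partition shows that the brackets are tight, with continuous limit points. By \cite[Theorem VI.4.13]{JS}, the martingales are then tight. By \eqref{e:tail}, with probability tending to one $\bar X^\sigma$ has no jump longer than $2\rho$. So the limit points of the martingales are continuous, and \eqref{e:LZ} finishes the proof.
\end{proof}

\subsection{Convergence of the extra walker.}

The density of $\bar X^\sigma$ evolves by $\partial_tw=\cL_tw$. For a solution $w_\sigma$ of this equation we define its \emph{flux} as the vector field $j_\sigma=\Gamma(w_\sigma,\omega)$.

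\begin{lem}\label{l:flux}
Let $w_\sigma$ be uniformly bounded solutions on $[s,T]$. Along a subsequence, $w_\sigma\to w$ strongly in $L^2([s,T]\times M)$ and weakly at each time, and $j_\sigma\to j$ weakly as measures. The limit $w$ is weakly continuous in time, $\di w$ and $j$ are square integrable, and $\partial_tw=\dv j$. Moreover, almost everywhere,
\begin{align}
|\di w|^2+|j|^2&\le C\la\di w,j\ra,\label{e:ell}\\
j&=g^*(x,\xi)\,\di w\quad\text{outside }\Sigma.\label{e:id}
\end{align}
The constant in \eqref{e:ell} depends neither on the sequence nor on $u_0$.
\end{lem}

\begin{proof}
\emph{Step 1: compactness.} The energy identity gives $\int_s^TQ(w_\sigma)\,\di t\le C$. For smooth $\psi$, Lemma \ref{l:key}(a) gives $|\frac{\di}{\di t}\int\psi w_\sigma|\le C_\psi Q(w_\sigma)^{1/2}$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly at each time to a weakly continuous $w$. The operator $S_\varepsilon$ is compact. So Lemma \ref{l:key}(c) shows that $w_\sigma$ and $Pw_\sigma$ converge to $w$ in $L^1([s,T]\times M)$. Being bounded, they converge in $L^2$.

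By \eqref{e:score} and the Cauchy--Schwarz inequality,
\[
|j_\sigma|^2+|\di(Pw_\sigma)|^2\le CG\,\Gamma(w_\sigma).
\]
Passing to a further subsequence, we have $j_\sigma\to j$, $\di(Pw_\sigma)\to\di w$ and $\Gamma(w_\sigma)\to\eta$ as finite measures. By Lemma \ref{l:key}(a), $\limsup\iint\phi G\le C\iint\phi$ for continuous $\phi\ge0$. For a continuous vector field $V$ we can thus pass to the limit in $2\la V,j_\sigma\ra\le\Gamma(w_\sigma)+C|V|^2G$, and we obtain
\[
2\la V,j\ra\le\eta+C|V|^2\,\di x\,\di t .
\]
Optimising over $V$ shows that $j\in L^2$ and $|j|^2\,\di x\,\di t\le C\eta$. The same argument applies to $\di w$. The constants here come only from Lemma \ref{l:cost} and the choice of $\omega$.

For smooth $\psi$, the function $y\mapsto\psi(y)-\la\di\psi(x),\omega(x,y)\ra$ is $C\rho$-Lipschitz on the ball of radius $\rho$ about $x$. Hence
\[
|\Gamma(w_\sigma,\psi)-\la\di\psi,j_\sigma\ra|\le C\rho\,(G\,\Gamma(w_\sigma))^{1/2}.
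\]
So $\Gamma(w_\sigma,\psi)\to\la\di\psi,j\ra$ as measures, and $\partial_tw=\dv j$.

\smallskip
\emph{Step 2: proof of \eqref{e:ell}.} It suffices to show that $\eta=\la\di w,j\ra\,\di x\,\di t$ on $(s,T)\times M$. Let $\phi$ be smooth with compact support in this set. The equations for $w_\sigma$ and $w$ give
\begin{equation}\label{e:dc}
\iint\Gamma(w_\sigma,\phi w_\sigma)=\frac12\iint w_\sigma^2\,\partial_t\phi\ \longrightarrow\ \frac12\iint w^2\partial_t\phi=\iint\big(\phi\la\di w,j\ra+w\la\di\phi,j\ra\big).
\end{equation}
Use the identity $\phi z-\phi'z'=\frac12(\phi+\phi')(z-z')+\frac12(z+z')(\phi-\phi')$. For short steps, $\phi$ and $\phi'$ equal $\phi(x)+O(\rho)$. Also $\frac12(z+z')$ has mean $Pz$ and variance at most $\sigma^2\Gamma(z)$. Therefore
\[
\Gamma(w_\sigma,\phi w_\sigma)=\phi\,\Gamma(w_\sigma)+Pw_\sigma\,\Gamma(w_\sigma,\phi)+O(\rho)\big(1+\Gamma(w_\sigma)\big).
\]
For a smooth function $\psi(t,x)$ we have $P\psi\to\psi$ uniformly, so $\iint P\psi\,\Gamma(w_\sigma,\phi)\to\iint\psi\la\di\phi,j\ra$. By Lemma \ref{l:key}(b),
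\[
\Big|\iint P(w_\sigma-\psi)\,\Gamma(w_\sigma,\phi)\Big|^2\le C\iint\big(P(w_\sigma-\psi)\big)^2G\le C\iint(w-\psi)^2+o(1).
\]
Letting $\psi\to w$ in $L^2$, we get $\iint Pw_\sigma\,\Gamma(w_\sigma,\phi)\to\iint w\la\di\phi,j\ra$. Comparison with \eqref{e:dc} identifies $\eta$.

\smallskip
\emph{Step 3: proof of \eqref{e:id}.} Now let $\phi\ge0$ have compact support in $((s,T)\times M)\setminus\Sigma$. Near this support $\xi$ is smooth and bounded away from zero. Fix a small $\delta>0$ and put $q=p(x,y)-\tau\xi(t,x)$. Let $A$ be the event $\max(|q|,|q'|)\ge2\delta\tau$. By Lemma \ref{l:conc} it is rare. We claim that it also carries no variance:
\begin{equation}\label{e:novar}
\iint\frac\phi{\sigma^2}\,\E_x\big[|y-y'|^2\,\mathbb I_A\big]\to0 .
\end{equation}

Let $\Psi(q)=\frac12(|q|-\delta\tau)_+^2$, and let $\chi$ be $\nabla\Psi(q)$ multiplied by a fixed cut-off near the diagonal. By Lemma \ref{l:cost}, $\chi$ is Lipschitz in $x$ uniformly in $\sigma$. It vanishes where $|q|<\delta\tau$. Thus
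\[
|\E_x\chi|\le C\rho,\qquad|\E_x\dv_x\chi|\le CP(x,\{|q|\ge\delta\tau\}).
\]
Multiply \eqref{e:div} by $\phi$ and integrate by parts. By Lemma \ref{l:conc},
\[
\iint\frac\phi{\sigma^2}\,\E_x\la p-p',\chi-\chi'\ra\to0 .
\]
For short steps, the scalar product equals $\la q-q',\nabla\Psi(q)-\nabla\Psi(q')\ra$, which is nonnegative since $\Psi$ is convex. On $A$, at least one seventh of the segment $[q,q']$ lies outside the ball of radius $3\delta\tau/2$. There the Hessian of $\Psi$ is at least $1/3$. So on $A$ the scalar product is at least $|p-p'|^2/21\ge|y-y'|^2/C$, and \eqref{e:novar} follows.

On the convex set $\{|q|\le2\delta\tau\}$, regard $\omega$ as a function of $p$. By Lemma \ref{l:cost} and the homogeneity of $g^*$, its derivative is $g^*(x,\xi)+O(\delta+\tau)$. Hence the increment of $\omega-g^*(x,\xi)p$ between $y$ and $y'$ is at most $C(\delta+\tau)|y-y'|$ outside $A$. For short steps in $A$ it is at most $C|y-y'|$. By \eqref{e:novar} and Lemma \ref{l:key}(a),
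\[
\limsup\iint\phi\,\Gamma\big(\omega-g^*(x,\xi)p\big)\le C\delta^2 .
\]
Here $C$ does not depend on $\delta$, so the limit is zero. By \eqref{e:score},
\[
j_\sigma-g^*(x,\xi)\,\di(Pw_\sigma)=\Gamma\big(w_\sigma,\omega-g^*(x,\xi)p\big).
\]
By the Cauchy--Schwarz inequality, the right side tends to zero in $L^1(\phi\,\di x\,\di t)$. This proves \eqref{e:id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Tightness follows from Lemma \ref{l:noise} and Proposition \ref{p:tight}. Take a subsequence along which $\bar X^\sigma$ converges. Fix a countable set of smooth functions dense in $L^2$. For each function $h$ in it and each rational $s\in[0,T)$, let $w_\sigma$ solve $\partial_tw=\cL_tw$ with $w(s)=h$. By a diagonal argument, we may assume that the conclusion of Lemma \ref{l:flux} holds for all these sequences.

Inequality \eqref{e:ell} also applies to their rational linear combinations, on the common interval of definition. So for almost every $(t,x)$ it holds on the linear span of all the pairs $(\di w,j)(t,x)$ with $s<t$. This span is therefore the graph of a linear map $a_0$ on a subspace $\Pi\subset T_x^*M$, and
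\[
|\zeta|^2+|a_0\zeta|^2\le C\la\zeta,a_0\zeta\ra,\qquad\zeta\in\Pi .
\]
Let $a_1$ and $a_2$ be the components of $a_0$ in $\Pi$ and $\Pi^\perp$. Define
\[
a=\begin{pmatrix}a_1&-a_2^{\top}\\a_2&\mathrm{Id}\end{pmatrix}\quad\text{on }\Sigma,\qquad a=g^*(x,\xi)\quad\text{outside }\Sigma .
\]
This field is bounded and uniformly positive definite, and it is measurable by the Gram--Schmidt procedure. In view of \eqref{e:id}, $j=a\,\di w$ for all our limits. So each $w$ is the solution of \eqref{e:lin} with $w(s)=h$.

The norms $\|w_\sigma(t)\|_2$ are nonincreasing, and they converge in $L^2(s,T)$ to the continuous function $\|w(t)\|_2$. Hence $\limsup\|w_\sigma(t)\|_2\le\|w(t)\|_2$, and the convergence is strong at every time. Thus the evolution operators of $\cL_t$ between rational times, which are contractions of $L^2$, converge strongly to those of \eqref{e:lin}. Composing them with multiplication operators gives convergence of the finite-dimensional distributions at rational times. This holds first when $\nu$ has bounded density, and then in general by approximation in total variation. So the limit point is the Brownian motion along $u$ with coefficient $a$.
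\end{proof}

\subsection{The critical set and arbitrary initial laws.}

\begin{proof}[Proof of Proposition \ref{p:null}]
The derivatives of a Sobolev function vanish almost everywhere on its zero set. By (P2) this applies to $H_\xi(x,-\di u)$, so
\begin{equation}\label{e:onS}
\partial_tu=f\quad\text{almost everywhere on }\Sigma .
\end{equation}
Apply the same fact to $\partial_tu-f$ and to $\di u$. Almost everywhere on $\Sigma$ we get $\di f=\di\,\partial_tu=\partial_t\di u=0$. This proves (a).

For (b), consider the Morse functions whose Hessian at each critical point has one eigenvalue exceeding all the others, in absolute value, by a large factor depending on $F$. They form a $C^2$-open set. It is $C^1$-dense, since one can compose any Morse function with a diffeomorphism which stretches one direction at each critical point and is supported arbitrarily near these points. For such $u_0$, the function
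\[
h=-\dv H_\xi(x,-\di u_0)=g^{*ij}\partial_{ij}u_0+O(|\di u_0|)
\]
has a constant sign and is bounded away from zero near each critical point.

The quotients $(u_{t+\varepsilon}-u_t)/\varepsilon$ are uniformly bounded solutions of equations of the form \eqref{e:lin}, and their initial values tend to $h$ in $L^2$. By the Gaussian bound in (P1), $\partial_tu\ne0$ almost everywhere near the critical points of $u_0$ for small $t$. Away from these points, $\di u\ne0$ for small $t$ by continuity. Now (b) follows from \eqref{e:onS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:point}]
Let $u^i$ be the solutions issued from smooth positive probability densities with $u_0^i\,\di x\to\mu$. Let $a^i$ be the coefficient of a limit point in Theorem \ref{t:main} with $\nu=u_0^i\,\di x$. Then $u^i$ solves \eqref{e:lin} with $a=a^i$, and the ellipticity bounds are uniform in $i$. By (P1), a subsequence converges locally uniformly on $(0,T]\times M$ to some $u$. By (P2),
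\[
\int_s^T\|\di u^i-\di u^l\|_2^2\,\di t\le C\|u_s^i-u_s^l\|_2^2 .
\]
So the differentials converge in $L^2$ for $t\ge s>0$, and $u$ solves the heat equation. The Gaussian bound shows that the Wasserstein distance between $u^i_t\,\di x$ and $u_0^i\,\di x$ is at most $C\sqrt t$. Hence $u_t\,\di x\to\mu$.

The difference $w$ of two such solutions satisfies $w(t,y)=\int k(s,x;t,y)w(s,x)\,\di x$ for a kernel as in (P1). As $s\to0$, the kernel converges uniformly in $x$, while $w(s)\,\di x\to0$ weakly with bounded mass. So $w=0$. The same representation, applied to $u$ and the kernel of a Brownian motion along $u$, identifies the marginals.

If $\Sigma$ is null, then $a^i\to g^*(x,-\di u)$ in measure. By uniqueness in (P1), the solutions of the linear equations converge. By equicontinuity, so do their kernels, locally uniformly on $\{0\le s<t\le T\}$. The Gaussian bound gives tightness, so the corresponding processes converge weakly. Each of them is a limit of extra walkers, and a diagonal sequence completes the proof.
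\end{proof}

\end{document}
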